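\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\I}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}

\begin{document}

\title[The genus two mirror theorem via stable maps]{The Genus Two Mirror Theorem for Quintic Threefolds via Ordinary Stable Maps}
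\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Bershadsky, Cecotti, Ooguri and Vafa for the genus two Gromov--Witten invariants of a quintic 3-fold. Logarithmic gauged linear sigma models and mixed-spin-$P$ fields are replaced by stable maps to one smooth orbifold hypersurface, and every computation can be done by hand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirror symmetry predicts that the Gromov--Witten (GW) invariants of a quintic 3-fold $Q_5\subset\bP^4$ can be expressed through the periods of its mirror. The genus zero prediction \cite{CdOGP} was proved by Givental \cite{Gi96} and Lian--Liu--Yau \cite{LLY}. Formulae in genus one and two were proposed by Bershadsky, Cecotti, Ooguri and Vafa (BCOV) \cite{BCOV}. The first is a theorem of Zinger \cite{Zi}, and the second is the main theorem of Guo--Janda--Ruan \cite{GJR}. This article gives a simpler proof in genus two.

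To state the result, consider the $I$-function
\[
I(q,z)=z\sum_{d\ge0}q^d\frac{\prod_{k=1}^{5d}(5H+kz)}{\prod_{k=1}^d(H+kz)^5}=zI_0(q)+I_1(q)H+O(H^2),\qquad H^4=0 .
\]
The mirror map is $Q=qe^{\tau_Q}$ with $\tau_Q=I_1/I_0$, and
\[
I_0=1+120q+113400q^2+O(q^3),\qquad \tau_Q=770q+717825q^2+O(q^3).
\]
Put $\theta=q\frac d{dq}$, $I_{1,1}=1+\theta\tau_Q$, $L=(1-5^5q)^{-1/5}$ and $\frac d{du}=L^{-1}\theta$. The generators of \cite{GJR} are
\[
\X_k=\frac{d^k}{du^k}\log\frac{I_0}L,\qquad
\Y_k=\frac{d^k}{du^k}\log\frac{I_0I_{1,1}}{L^2},\qquad
\Z_k=\frac{d^k}{du^k}\log(q^{1/5}L),
\]
where the index $1$ is usually omitted. Let $N_{g,d}$ be the GW invariant of $Q_5$ in genus $g$ and degree $d$, and let $F_2^{GW}(Q)=\sum_{d\ge0}N_{2,d}Q^d$.

\begin{theorem}[Main Theorem]\label{main}
Under the mirror map,
\begin{align*}
F_2^{GW}(Q)=\frac{I_0^2}{L^2}\Big(&\frac{70\X_3}9+\frac{575\X\X_2}{18}+\frac{5\Y\X_2}6+\frac{557\X^3}{72}-\frac{629\Y\X^2}{72}-\frac{23\Y^2\X}{24}-\frac{\Y^3}{24}\\
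&+\frac{625\Z\X_2}{36}-\frac{175\Z\Y\X}9+\frac{1441\Z_2\X}{48}-\frac{25\Z(\X^2+\Y^2)}{24}\\
&-\frac{3125\Z^2(\X+\Y)}{288}+\frac{41\Z_2\Y}{48}-\frac{625\Z^3}{144}+\frac{2233\Z\Z_2}{128}+\frac{547\Z_3}{72}\Big).
\end{align*}
\end{theorem}

We know of two earlier proofs, and each rests on a new moduli theory. The proof in \cite{GJR} takes as input a localization formula for the logarithmic gauged linear sigma model, whose foundations are developed in \cite{CJR1,CJR2}. It then evaluates every graph in closed form, using four extra generators which cancel at the end. Chang--Guo--Li \cite{CGL2} deduce the formula from the BCOV Feynman rule, which they prove in all genera by means of $N$-mixed-spin-$P$ fields \cite{CGLL,CGL1}.

We use the ordinary GW theory of the hypersurface
\[
W=\{f(\mathsf x)+\mathsf s\,\mathsf u=0\}\subset\bP(1,1,1,1,1,5)\times\bA^1,
\]
where $f$ is the equation of $Q_5$. It is a smooth orbifold, and it has a torus action which fixes only $Q_5$ and one point. Its invariants are polynomials in the Novikov variable for dimension reasons. Localization writes its genus two potential as a sum over graphs. The graphs whose vertices all lie over $Q_5$ give the formula of the theorem up to three constants. The other graphs are never evaluated, since it is enough to bound their poles. The three constants are then fixed by the Euler characteristic of $Q_5$ and its numbers of lines and conics.

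The external inputs are virtual localization, the descendant--ancestor relation, the formalism of $R$-matrix actions, Givental's formula for $[\bC^5/\mu_5]$, genus zero mirror theorems, and invariants of $Q_5$ of degree at most two. Each is stated where it is used. The genus one mirror theorem is not assumed, and it follows along the way.

Several ideas come from earlier work. The overall strategy is that of Chang--Guo--Li \cite{CGL1,CGL2}: find a polynomial master theory which is an $R$-matrix transform of the quintic and some points, and recognize the BCOV propagators in its edges. Chang--Guo--You--Zhang \cite{CGYZ} interpret a part of mixed-spin-$P$ theory as counting curves in the cone over $Q_5$, and trace the conifold singularity to the vertex. Gu\'er\'e \cite{Gu} showed how to handle a singular fiber with a torus action through the smooth total space of a family over $\bA^1$. Fan--Lee \cite{FL} obtained a recursion for the $N_{g,d}$ by localization on the deformation of $\bP^4$ to the normal cone of $Q_5$. The coarse space of $W$ arises from this deformation by contracting the copy of $\bP^4$ in the central fiber. The passage from localization to $R$-matrices follows Givental \cite{Gi01a,Gi01b} and Coates--Givental--Tseng \cite{CGT}. What we add is the use of $W$ as the master space, together with the estimates which make the evaluation of its point vertices unnecessary.

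Section~\ref{sec:loc} sets up the localization formula. Section~\ref{sec:main} states two key propositions and deduces the Main Theorem from them. Section~\ref{sec:str} studies the $R$-matrix of $W$, and Section~\ref{sec:key} proves the two propositions.

\section{A localization formula}\label{sec:loc}

\subsection{Moduli space}

In the definition of $W$, the variables $\mathsf x_1,\dots,\mathsf x_5$ have degree $1$, the variable $\mathsf u$ has degree $5$, and $\mathsf s$ is the coordinate on $\bA^1$. The open set $\mathsf u\ne0$ is $[\bC^5/\mu_5]$, and $W$ is smooth along $\mathsf u=0$ because $Q_5$ is smooth. So $W$ is a smooth orbifold of dimension five, proper over $\bA^1$. Its central fiber is a cone over $Q_5$.

Let $\bC^*$ act on $(\mathsf x,\mathsf u,\mathsf s)$ with weights $(0,t,-t)$. The fixed locus $F$ has two components. One is $Q_5=\{\mathsf u=\mathsf s=0\}$, whose normal bundle has Chern roots $5H+t$ and $-t$. The other is the vertex $o\cong B\mu_5$ of the cone, where all tangent weights are $-t/5$. Let $P=c_1(\cO(5))$, linearized so that $P|_{Q_5}=5H$ and $P|_o=-t$. By adjunction $c_1(W)=P$.

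We use the GW theory of orbifolds of \cite{AGV}, with $\psi$-classes taken on the coarse curve. Integrals over the moduli spaces of stable maps to $W$ are defined by localization. A map with $\int P=\ell$ is weighted by $r^\ell$, and we put
\[
q=r^5,\qquad \delta=1-5^5r^5 .
\]
Thus a curve of degree $d$ in $Q_5$ has weight $q^d$. We set $t=1$ after integrating.

Let $\cH=\cH_\sQ\oplus\cH_o$ be the even equivariant Chen--Ruan cohomology of $W$ at $t=1$, split according to the fixed components. It has the basis $\one,P,\dots,P^4,\one_1,\dots,\one_4$, where $\one_k$ is the twisted sector of age $k$. The pairing on $\cH_\sQ$ is $-\int_{Q_5}ab/(1+5H)$. On $\cH_o$ it is given by $(\one|_o,\one|_o)=-5^4$ and $(\one_k,\one_{5-k})=\frac15$. Restricting to the components of $F\times F$, we see that the inverse of the pairing is
\begin{equation}\label{diag}
\eta^{-1}=-5^{-4}\sum_{i+j\in\{3,4\}}P^i\otimes P^j+5\sum_{k=1}^4\one_k\otimes\one_{5-k}.
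\end{equation}
We write $\bar\psi_i$ for the ancestor classes, pulled back from $\M_{g,n}$.

\begin{lemma}\label{poly}
Let $b_1,\dots,b_n$ be basis elements, with $\deg P^k=\deg\one_k=k$. Then the correlator $\langle b_1\bar\psi^{k_1},\dots,b_n\bar\psi^{k_n}\rangle^W_{g,n}$ is a polynomial in $r$ of degree at most $2g-1-n+\sum_i(\deg b_i+k_i)$.
\end{lemma}

\begin{proof}
The virtual dimension formula shows that the coefficient of $r^\ell$ is a constant times $t^e$, where $e=\sum_i(\deg b_i+k_i)-(2-2g+n+\ell)$. A connected complete curve lies in one fiber of $W\to\bA^1$, so the moduli space is proper over $\bA^1$. As in \cite{Gu}, pull back its virtual class along $0\hookrightarrow\bA^1$. This gives an equivariant class on a proper stack, whose push-forward is $-t$ times the virtual class. Hence $t$ times our integral is a polynomial in $t$, and the integral vanishes unless $e\ge-1$.
\end{proof}

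\subsection{Localization}

Let $\Omega^W$ be the cohomological field theory (CohFT) of $W$. We twist the GW theory of $F$ by the inverse Euler class of the normal bundle. Double brackets $\dl\cdots\dr_{g,n}(\varepsilon)$ denote its correlators, summed in the usual way over additional insertions of $\varepsilon(\psi)$. For $\tau\in r\cH[[r]]$, let $\Omega^{F,\tau}$ be its CohFT shifted to $\tau$. Define $S$ and $S_\tau$ by
\[
(S(z)a,b)=(a,b)+\Big\langle\frac a{z-\psi},b\Big\rangle^W_{0,2},\qquad
(S_\tau(z)a,b)=(a,b)+\dl\frac a{z-\psi},b\dr_{0,2}(\tau).
\]
Each coefficient of $r^\ell$ is a rational function of $z$, and we expand it at $z=0$. The symbol $[\ ]_+$ discards negative powers, and a star denotes the adjoint.

We use two standard facts \cite{KM,Gi01b}; see \cite{CG,Ts} for twisted theories and orbifolds. The first is
\begin{equation}\label{twopt}
\Big\langle\frac a{z-\psi},\frac b{w-\psi}\Big\rangle^W_{0,2}=\frac{(S(z)a,S(w)b)-(a,b)}{z+w},
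\end{equation}
together with its analogue for $S_\tau$. In particular $S_\tau^*(z)S_\tau(-z)=1$. The second is the descendant--ancestor relation: in the theory shifted to $\tau$, after push-forward to $\M_{g,n}$, the descendant insertions $K_i(\psi_i)$ may be replaced by $[S_\tau K_i]_+(\bar\psi_i)$.

We also recall the action on a CohFT $\Omega$ of a power series $R(z)$ with $R^*(z)R(-z)=1$ \cite[Section 2]{PPZ}. Put
\begin{equation}\label{VT}
V(z,w)=\frac{(R^*(z)\otimes R^*(w))\eta^{-1}-\eta^{-1}}{z+w},\qquad T(z)=z(\one-R^*(-z)\one).
\end{equation}
Then $R.\Omega$ is a sum over stable graphs, each divided by its number of automorphisms. A leg with insertion $b$ carries $R^*(-\psi)b$, and an edge carries $V(-\psi,-\psi')$. A vertex carries the translated theory
\[
T\Omega_{g,n}(-)=\sum_{m\ge0}\frac1{m!}\pi_{m*}\Omega_{g,n+m}(-,T(\psi),\dots,T(\psi)).
\]
One has $R.(R'.\Omega)=(RR').\Omega$. As in \cite{CGL2}, we do not require $R(0)=1$. We assume $R(0)\equiv1$ modulo $r$, so that $T\Omega$ converges $r$-adically. The proof of the composition rule is unaffected, since apart from convergence it needs only that $z$ divides $T$.

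\begin{proposition}\label{loc}
There are $\tau\in r\cH[[r]]$ and $R_F(z)\in\mathrm{End}(\cH)[[z,r]]$, with $R_F\equiv1$ modulo $r$, such that $S=R_FS_\tau$ and $\Omega^W=R_F.\Omega^{F,\tau}$.
\end{proposition}

\begin{proof}
A torus-fixed stable map consists of vertices, which map to $F$, and edges. An edge covers a ruling of the cone with some degree $k$ and is totally ramified at both ends. The tangent weights of its coarse curve are $t/k$ at $Q_5$ and $-t/k$ at $o$, so the smoothing of a node on an edge never has weight zero. The normal weights of a ruling at its two ends are $(0,-t/5)$ three times and $(-t,-t/5)$ once. Hence an edge has no fixed obstructions, and its fixed deformations move its end point in $Q_5$.

The localization formula \cite{GP} therefore has its usual shape (see \cite{Liu,CCIT1} for orbifolds). A stable vertex contributes a twisted correlator of $F$. An edge inserts there an even class divided by $\omega-\psi$, where $\omega$ is the first Chern class of its tangent line. If the edge instead ends at a marking with insertion $a/(z-\psi)$, then $\psi=-\omega$ at that marking. In this case the contribution is obtained by pairing $a$ with the same insertion, evaluated at $\psi=-z$. We will not need the explicit edge classes.

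Let $\varepsilon(\psi)$ be the total insertion made at a vertex by an unmarked genus zero tree, attached along one edge. Let $E(\psi,\psi')$ be the total insertion made at two vertices by a genus zero chain joining them, with such trees attached to its inner vertices. Similarly, let $K_b(\psi)$ be $b$ plus the total insertion made by a chain leading to a marking with insertion $b$. The series $\varepsilon$, $E$ and $K_b-b$ are divisible by $r$. Stabilization of the domain contracts these trees and chains. So $\Omega^W$ is a sum over stable graphs, with $K_b$ on the legs, $E$ on the edges, and the descendant theory of $F$ at $\varepsilon$ on the vertices.

The equation $\tau=[S_\tau\varepsilon]_+(0)$ determines $\tau\in r\cH[[r]]$ order by order in $r$. The string equation gives $[S_\tau z\one]_+=z\one+\tau$. Hence the series
\[
\tilde T(z):=[S_\tau(\varepsilon-\tau)]_+=z\one+[S_\tau(\varepsilon-z\one)]_+
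\]
is divisible by $z$. Write $\varepsilon=\tau+(\varepsilon-\tau)$ and apply the descendant--ancestor relation. The vertices become $\tilde T\Omega^{F,\tau}$, and the legs and edges become
\[
R_F^*(-z)b:=[S_\tau K_b]_+,\qquad \tilde V(-z,-w):=[(S_\tau(z)\otimes S_\tau(w))E(z,w)]_+ .
\]
It remains to prove $S=R_FS_\tau$ and to identify $\tilde V$ and $\tilde T$ with \eqref{VT}.

A product of $m$ cotangent classes vanishes on $\M_{0,m+2}$. So the same substitution shows that
\begin{equation}\label{DW}
\dl-,-\dr_{0,2}(\varepsilon)=\dl-,-\dr_{0,2}(\tau).
\end{equation}
By \eqref{twopt} for $S_\tau$, the correlator $\dl\frac a{z-\psi},K(\psi)\dr_{0,2}(\tau)$ equals $-(S_\tau(z)a,[S_\tau K]_-(-z))$ for any power series $K$. Here $[\ ]_-$ is the polar part. Consequently
\begin{equation}\label{end}
(a,K(-z))+\dl\frac a{z-\psi},K(\psi)\dr_{0,2}(\varepsilon)=\big(S_\tau(z)a,[S_\tau K]_+(-z)\big).
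\end{equation}
The two terms on the left correspond to a marking at the end of an edge and to a marking on a stable vertex.

Now localize the genus zero correlators of $W$. For $K=K_b$, the left side of \eqref{end} is $(S(z)a,b)$. This proves $S=R_FS_\tau$. Next, in \eqref{twopt} the two markings either lie on one vertex or are joined by a chain. Applying \eqref{end} at both ends of the chain gives
\[
\frac{(S(z)a,S(w)b)}{z+w}=\frac{(S_\tau(z)a,S_\tau(w)b)}{z+w}+\big(S_\tau(z)a\otimes S_\tau(w)b,\tilde V(z,w)\big).
\]
This identifies $\tilde V$, and it shows that $R_F^*(z)R_F(-z)=1$.

Finally, in $\langle a/(z-\psi)\rangle^W_{0,1}$ a marking on a stable vertex contributes only negative powers of $z$. So the non-negative part is $(a,\varepsilon(-z))$. By the string equation this means
\begin{equation}\label{eps}
\varepsilon(z)-z\one=[-zS^*(-z)\one]_+ .
\end{equation}
Since $S_\tau(z)S^*(-z)=R_F^*(-z)$, we obtain $\tilde T(z)=z(\one-R_F^*(-z)\one)$.
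\end{proof}

The summand of $\Omega^{F,\tau}$ at $o$ is the equivariant theory of $[\bC^5/\mu_5]$. It is semisimple at $\tau=0$, where its algebra is generated by $\one_1$ and $\one_1^5$ is a nonzero scalar. Givental's formula for this toric orbifold \cite{FLZ,Zo} (see also \cite{Gi01b,Te}) states the following. There are a series $R_o(z)=1+O(z)$, orthonormal multiples $\bar e_\alpha$ of the five idempotents, and canonical coordinates $u_\alpha$ vanishing at $\tau=0$, all formal functions of $\tau$, such that:
\begin{itemize}
\item the CohFT is obtained by letting $R_o$ act on its topological part, which sends $\bar e_\alpha^{\otimes n}$ to $(\one,\bar e_\alpha)^{2-2g-n}$ and mixed tensors to zero;
\item the vectors $\sigma_\alpha(z)=S_\tau(z)^{-1}R_o(z)\bar e_\alpha e^{u_\alpha/z}$ do not depend on $\tau$.
\end{itemize}

From now on $R=R_F(1\oplus R_o)$, and $V$ and $T$ are defined by \eqref{VT} for this $R$. By the composition rule, $\Omega^W$ is a sum over stable graphs in which each vertex has a \emph{type} $v\in\{\sQ,0,1,2,3,4\}$. We use $\alpha,\beta$ for the five point types. Let $R_v^*$ and $V_{vv'}$ be the components of $R^*$ and $V$, where the component of a vector at $\alpha$ is its pairing with $\bar e_\alpha$. Then
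\begin{equation}\label{SR}
(S^*b)|_{Q_5}=S_\tau^*R_\sQ^*b,\qquad (S^*b,\sigma_\alpha)=e^{u_\alpha/z}R_\alpha^*b .
\end{equation}

Let $\langle\cdots\rangle^v_{g,n}$ be the integral at a vertex of type $v$, including the translation. Its insertions are written as power series in $z=-\psi$. Put $\rho_\alpha(z)=R_\alpha^*\one$. Summing the linear term of $T$ by the dilaton equation gives
\begin{equation}\label{ptvertex}
\langle z^{k_1},\dots,z^{k_n}\rangle^\alpha_{g,n}=\sum_{m\ge0}\frac{\rho_\alpha(0)^{2-2g-n}}{m!}\int_{\M_{g,n+m}}\prod_{i\le n}(-\psi_i)^{k_i}\prod_{j>n}\psi_j\Big(1-\frac{\rho_\alpha(-\psi_j)}{\rho_\alpha(0)}\Big),
\end{equation}
which is a finite sum.

\subsection{Formula in genus two}

Define
\[
a_v(K)=\langle K\rangle^v_{1,1}+\tfrac12\langle K,V_{vv}\rangle^v_{0,3},\qquad c_v=\langle-,-,-\rangle^v_{0,3}.
\]
Stable graphs of type $(1,1)$ or $(0,3)$ have only one vertex. Hence
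\begin{equation}\label{low}
\langle b(-\bar\psi)\rangle^W_{1,1}=\sum_va_v(R_v^*b(z)),\qquad
\langle b_1,b_2,b_3\rangle^W_{0,3}=\sum_vc_v(R_v^*b_1,R_v^*b_2,R_v^*b_3).
\end{equation}
A stable graph of genus two without legs has at most two vertices. If it has two, they are joined by one edge or by three edges. Let $F^v$ be the sum over those graphs whose vertices all have type $v$. Then
\begin{equation}\label{g2}
\langle\,\rangle^W_{2,0}=F^\sQ+\sum_\alpha F^\alpha+\sum_\alpha M_{\sQ\alpha}+\sum_{\alpha<\beta}M_{\alpha\beta},
\end{equation}
where
\[
M_{vv'}=(a_v\otimes a_{v'})(V_{vv'})+\tfrac16(c_v\otimes c_{v'})(V_{vv'}^{\otimes3}).
\]

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Generators}

We rescale the generators by
\[
x_k=L^k\X_k,\qquad y_k=L^k\Y_k,\qquad \zeta_k=L^k\Z_k,
\]
again omitting the index $1$, and we put $\nu=-\theta\log L$. Each of the three sequences satisfies the recursion $x_{k+1}=(\theta+k\nu)x_k$. From the definitions,
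\begin{equation}\label{gens}
\begin{gathered}
\zeta=\frac{L^5}5=\frac1{5\delta},\qquad \nu=\frac15-\zeta,\qquad \theta\nu=\nu-5\nu^2,\\
\theta\log I_0=x-\nu,\qquad \theta\log I_{1,1}=y-x-\nu,\\
\zeta_2=-4\nu\zeta,\qquad \zeta_3=12\nu^2\zeta-20\nu\zeta^2 .
\end{gathered}
\end{equation}
Let $G$ be the polynomial in parentheses in Theorem~\ref{main}, with $x_k,y_k,\zeta_k$ in place of $\X_k,\Y_k,\Z_k$. By homogeneity, the theorem says that
\[
L^5I_0^{-2}F_2^{GW}=G .
\]
Let $\fa$ be the complex vector space spanned by $\zeta,\zeta^2,\zeta^3$. We write $\equiv$ for congruence modulo $\fa$. The last three terms of $G$ lie in $\fa$.

\subsection{Two key propositions}

The first proposition comes from the polynomiality of the invariants of $W$.

\begin{proposition}\label{keyA}
The series $F^\sQ$ is a polynomial in $\zeta$ of degree at most two. The series $a_\sQ(R_\sQ^*P)$ is a polynomial in $\zeta$ of degree at most one.
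\end{proposition}

The second is the evaluation of the seven graphs in $F^\sQ$.

\begin{proposition}\label{keyB}
We have $L^5F^\sQ\equiv G-L^5I_0^{-2}F_2^{GW}$.
\end{proposition}

\subsection{Invariants of degree at most two}\label{sec:lowdeg}

The quintic has $\chi=-200$ and $\int c_2H=50$. A general quintic contains $2875$ pairwise disjoint lines and $609250$ smooth conics, all with normal bundle $\cO(-1)^{\oplus2}$ \cite{Ka,JK}. By \cite{FP}, the degree $d$ covers of such a curve contribute $1/(12d)$ in genus one and $d/240$ in genus two, and $N_{2,0}=\chi/5760$. Therefore
\[
N_{1,1}=\frac{2875}{12},\quad N_{2,0}=-\frac5{144},\quad N_{2,1}=\frac{575}{48},\quad N_{2,2}=\frac{609250+2\cdot2875}{240}=\frac{5125}2 .
\]

\subsection{Proof of the Main Theorem}

Since $L^5=5\zeta$, the two propositions show that $G-L^5I_0^{-2}F_2^{GW}$ lies in $\fa$. An element of $\fa$ is $\delta^{-3}$ times a polynomial in $q$ of degree at most two. So it suffices to compare the two series modulo $q^3$.

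Modulo $q^3$ we have $Q=q+770q^2$ and $I_0^{-2}=1-240q-183600q^2$. The values above give
\begin{equation}\label{target}
288\,L^5I_0^{-2}F_2^{GW}=\frac{-10+5850q+4402500q^2}{1-3125q}=-10-25400q-74972500q^2 .
\end{equation}
On the other side, \eqref{gens} gives
\begin{gather*}
x=-505q-1740725q^2,\qquad y=-360q-1415450q^2,\qquad x_2=-505q-3165825q^2,\\
\zeta=\tfrac15+625q+1953125q^2,\qquad \zeta_2=500q+3125000q^2 .
\end{gather*}
The cubic monomials in $x,y$ vanish modulo $q^3$. The remaining monomials of $G$ are as follows.
\[
\begin{array}{c|r|r|r}
\text{monomial}&\text{coefficient in }288G&[q^1]&[q^2]\\ \hline
x_3&2240&-505&-5700400\\
xx_2&9200&0&255025\\
yx_2&240&0&181800\\
\zeta x_2&5000&-101&-948790\\
\zeta xy&-5600&0&36360\\
\zeta_2x&8646&0&-252500\\
\zeta(x^2+y^2)&-300&0&76925\\
\zeta^2(x+y)&-3125&-173/5&-342497\\
\zeta_2y&246&0&-180000\\
\zeta^3&-1250&75&468750\\
\zeta\zeta_2&20097/4&100&937500\\
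\zeta_3&2188&500&5625000
\end{array}
\]
Only $\zeta^3$ has a constant term, namely $1/125$. Adding up, we find $288G=-10-25400q-74972500q^2$, which agrees with \eqref{target}. \qed

\begin{remark}
The next coefficient of $288G$ is $-228104735750$. It gives $N_{2,3}=7930375/6$. This equals $(317206375+3\cdot2875)/240$, the contribution of the rational cubics and of the triple covers of lines, which the proof does not use.
\end{remark}

\section{Structures of the equivariant invariants}\label{sec:str}

\subsection{$S$-matrix}

Let $D=P+zr\partial_r$. It satisfies $Dr=r(D+z)$.

\begin{lemma}\label{Smatrix}
For $0\le m\le4$ and $1\le k\le4$ we have
\begin{align}
S^*P^m&=D^mS^*\one,\label{S1}\\
\prod_{j=1}^k(1+D+jz)\;r^{-k}S^*\one_k&=-\prod_{j=1}^{k-1}(D+jz)\;S^*\one,\label{S2}\\
\prod_{j=1}^5(1+D+jz)\;r^{-5}D^4S^*\one&=5^5\prod_{j=1}^4(D+jz)\;S^*\one.\label{PF}
\end{align}
\end{lemma}

\begin{proof}
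Read the indices of sectors modulo $5$, with $\one_0=\one$. For $0\le k\le4$ put
\[
\I_k=\sum_{n\ge0}r^n\prod_{m=1}^n\frac{P+mz}{1+P+mz}\cdot
\prod_{\substack{0<j\le n-k\\ j=n-k\ \mathrm{mod}\ 5}}\Big(\frac5{P+jz}\Big)^5\cdot\one_{k-n}.
\]
Consider the equivariant $I$-function of $\bP(1,1,1,1,1,5)$, extended by the four twisted sectors and twisted by $\cO(5)$. After restriction to $W$, its value at the origin is $z\I_0$, and its derivatives there in the four extended variables are $\I_1,\dots,\I_4$. The mirror theorem of \cite{CCIT1,CCIT2} says that this $I$-function, with $z$ replaced by $-z$, lies on the twisted Lagrangian cone. The bundle $\cO(5)$ is pulled back from a nef bundle on the coarse space, so it is convex. By \cite{KKP}, the twisted operator $S^*$ therefore restricts to that of $W$. The factor $\bA^1$ only rescales the pairing in genus zero.

Now expand at $z=\infty$. We have $\I_0=\one+O(z^{-5})$, so there is no mirror map and $\I_0=S^*\one$. The tangent space of the cone at this point is $S^*\cH[z]$, completed $r$-adically. It contains the $\I_k$, and it is stable under $D$ by the quantum differential equation. An element of it of the form $b+O(z^{-1})$ must equal $S^*b$. Since
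\[
D^m\I_0=P^m+O(z^{-1}),\qquad \I_k=\sum_{n=0}^kr^n\one_{k-n}+O(z^{-1}),
\]
we obtain \eqref{S1} and $S^*\one_k=\I_k-r\I_{k-1}$.

The class $1+P$ annihilates $P^4$ and the twisted sectors. Using this and comparing coefficients of $r^n$, we get \eqref{PF} and $(1+D)\I_k=Dr\I_{k-1}$. For $J_k=r^{-k}\I_k$, the latter relation reads $(1+D+kz)J_k=(D+kz)J_{k-1}$. It gives $(1+D+kz)(J_k-J_{k-1})=-J_{k-1}$, and \eqref{S2} follows.
\end{proof}

By \eqref{SR}, the three identities of the lemma remain true when $S^*$ is replaced by $R_v^*$ and $D$ by $D_v$, where
\[
D_\sQ=(S_\tau^*)^{-1}DS_\tau^*,\qquad D_\alpha=\lambda_\alpha+zr\partial_r,\qquad \lambda_\alpha=-1+r\partial_ru_\alpha .
\]
We use them in this form below.

We will measure poles as follows. Let $\cA=\bC[r^{\pm1},\delta^{-1}]\subset\bC((r))$, and consider a series $\sum K_{ij}(r)z^iw^j$ with coefficients in $\cA$.
\begin{itemize}
\item It has \emph{order} at least $n$ if $\operatorname{ord}_{r=1/5}K_{ij}+2i+2j\ge n$ for all $i,j$.
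\item It has \emph{degree} at most $n$ if every $K_{ij}$ is $O(r^n)$ as $r\to\infty$.
\item It is \emph{regular} if no $K_{ij}$ has a pole at $r=1/5$.
\end{itemize}
Each of these statements includes the assertion that the coefficients lie in $\cA$. If a series is divisible by $z+w$, then division keeps the bound on the degree and lowers the bound on the order by two.

\subsection{$R$-matrix: the quintic}

Give $H^iz^j$ the \emph{level} $i+j$. The space $\M_{g,n}(Q_5,d)$ has virtual dimension $n$, and the twisting class is $(-1)^{g-1}$ plus terms of positive cohomological degree. So a twisted invariant vanishes if the levels of its insertions add up to more than $n$. If they add up to $n$, it is $(-1)^{g-1}$ times the untwisted invariant.

Let $*$ be the untwisted quantum product of $Q_5$ at $\tau_QH$, and let $\dl\cdots\dr^{Q_5}_{g,n}$ be the untwisted ancestor correlators at that point. Put
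\[
\varphi=I_{1,1}H,\qquad \nabla=z\theta+\varphi*,\qquad e_i=R_\sQ^*P^i\quad(0\le i\le3).
\]
Modulo $r$ we have $e_i=(5H)^i$, so the $e_i$ form a basis of $\cH_\sQ[[z,r]]$ over $\bC[[z,r]]$.

\begin{lemma}\label{level}
\begin{enumerate}
\item The operator $D_\sQ$ raises the level by at least one, and its leading part is $5\nabla$. The level zero part of $e_0$ is $I_0$.
\item The vertex $\langle\cdots\rangle^\sQ_{g,n}$ vanishes on insertions of total level greater than $n$. In total level $n$ it equals $(-1)^{g-1}I_0^{2-2g-n}\dl\cdots\dr^{Q_5}_{g,n}$.
\item The vector $e_i$ has level at least $i$, and $V_{\sQ\sQ}$ has level at least two.
\item The vertices of type $\sQ$, the $e_i$ and $V_{\sQ\sQ}$ are power series in $q=r^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of $S^*\one=\I_0$ to $Q_5$ is $I(q,z)/z$ plus terms of positive level. By \eqref{eps}, $\varepsilon|_{Q_5}$ has level at least one. The string equation and \eqref{DW} give $(\tau,H^3)=\dl\one,H^3\dr_{0,2}(\varepsilon)$, which vanishes by the dimension count. So $\tau|_{Q_5}=\tau_1H+O(H^2)$.

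The dimension count now shows that $S_\tau^*$ does not lower the level, and that its leading part is the untwisted operator at $\tau_1H$. The level zero part of $\I_0|_{Q_5}=S_\tau^*e_0$ then shows that $e_0$ begins with $I_0$ and that $\tau_1=\tau_Q$. Since $D=5(H+z\theta)$ on $Q_5$, the quantum differential equation gives (1).

It follows that $T|_{Q_5}$ is $(1-I_0)z$ plus terms of higher level. The dilaton equation gives (2). By \eqref{S1} and \eqref{S2}, $R_\sQ^*P^m$ has level at least $m$, and $R_\sQ^*\one_k$ has level at least $k-1$. With \eqref{diag} this gives (3).

Finally, $\I_k|_{Q_5}$ is $r^k$ times a series in $q$. Hence $\varepsilon$, $\tau$ and $S_\tau$ are series in $q$ on $Q_5$, and (4) follows from \eqref{diag} and \eqref{SR}.
\end{proof}

We extend order and degree to $\cH_\sQ$-valued series by expanding in the basis $e_i$. Here $e_i$ is given order $i$ and degree $0$. We also put
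\[
\tilde\one_k=\one_k+r^kP^{k-1}.
\]

\begin{lemma}\label{RQ}
The series $R_\sQ^*P^m$ has order at least $m$ and degree at most $0$. The series $R_\sQ^*\tilde\one_k$ has order at least $k$, and $R_\sQ^*\one_k$ has degree at most $k$.
\end{lemma}

\begin{proof}
Write $D$ for $D_\sQ$. Power series in $z$ and $D$ converge, because both raise the level. For $m\ge4$, equation \eqref{PF} gives
\[
D^me_0=5^5r^5(D+5z)^{m-4}\prod_{j=1}^4(D+jz)\prod_{j=1}^5(1+D+jz)^{-1}e_0 .
\]
Moving the term $5^5r^5D^me_0$ to the left, we get
\[
D^me_0=\frac{r^5}\delta\sum_{i+j\ge m,\ 2i+j>m}c_{ij}\,z^iD^je_0,\qquad c_{ij}\in\bC .
\]
Substitute this repeatedly into the terms with $j\ge4$. Each substitution raises $2i+j$ by at least one, so the process converges. Each also introduces a factor $r^5/\delta$, which has order $-1$ and degree $0$. Hence $D^me_0$ has order at least $m$ and degree at most $0$, for all $m\ge0$.

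By \eqref{S2}, $-r^{-k}R_\sQ^*\one_k$ is $D^{k-1}e_0$ plus a constant-coefficient series in the $z^iD^je_0$ with $2i+j\ge k$. This proves the remaining claims.
\end{proof}

\subsection{$R$-matrix: the five points}

\begin{lemma}\label{Rpt}
The points can be numbered so that $\lambda_\alpha=5\xi^\alpha r-1$, where $\xi=e^{2\pi\sqrt{-1}/5}$. Moreover:
\begin{enumerate}
\item $\rho_\alpha(0)$ is a nonzero constant times $\lambda_\alpha^{-2}$;
\item $R_\alpha^*P^m$ has degree at most $m-2$, and $R_\alpha^*\one_k$ has degree at most $k-3$;
\item $R_0^*P^m$ has order at least $m-2$, and $R_0^*\tilde\one_k$ has order at least $k-2$;
\item $R_\alpha^*b$ is regular for $\alpha\ne0$ and all $b\in\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\alpha$ and drop it from the notation. The series $\rho(0)$ is nonzero, since it equals $(\one,\bar e)$ at $r=0$. Setting $z=0$ in \eqref{PF} gives $\lambda^4((1+\lambda)^5-5^5r^5)=0$. As $\lambda(0)=-1$, we get $\lambda=5\omega r-1$ for a fifth root of unity $\omega$. In particular $D$ and $1+D+jz$ are invertible on $\cA[[z]]$ and on $\bC((r))[[z]]$. For example,
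\[
D^{-1}=\sum_{n\ge0}(-z\lambda^{-1}r\partial_r)^n\lambda^{-1}.
\]

We construct a solution of \eqref{PF}. There is a series $\gamma(X)=\sum_{n\ge0}\gamma_nX^{-2-n}$, with $\gamma_0=1$, such that
\[
(X+5)^4\gamma(X+5)=(X+1)(X+2)(X+3)(X+4)\gamma(X).
\]
Indeed, for $l(X)=\log(X^2\gamma(X))$ this equation prescribes $l(X+5)-l(X)$ as a series which is $O(X^{-2})$, and it can be solved term by term. Put
\[
\tilde\rho=z^{-2}\gamma(D/z)\cdot1=\sum_{n\ge0}\gamma_nz^nD^{-2-n}\cdot1=\lambda^{-2}+O(z).
\]
From $(1+D)\cdot1=5\omega r$ we get $\prod_{j=1}^5(1+D+jz)\,r^{-5}=5^5$. Using $r^{-5}D=(D+5z)r^{-5}$, we find
\[
\prod_{j=1}^5(1+D+jz)\,r^{-5}D^4\tilde\rho=5^5(D+5z)^4z^{-2}\gamma(D/z+5)\cdot1=5^5\prod_{j=1}^4(D+jz)\,\tilde\rho .
\]
So $\tilde\rho$ solves \eqref{PF}.

The operator in \eqref{PF} is divisible by $z$, and its coefficient of $z$ is a differential operator of order exactly one. Hence the lowest $z$-coefficient of any solution in $\bC((r))[[z]]$ is a constant times $\lambda^{-2}$. Subtracting multiples of $\tilde\rho$ successively, we get $\rho=c(z)\tilde\rho$ with $c(z)\in\bC[[z]]$. This proves (1).

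By \eqref{S1} and \eqref{S2}, $\rho$ and $\lambda$ determine $R_\alpha^*b$ for every $b$. If two points had the same $\omega$, then two rows of the invertible matrix $R^*$ would be proportional. So each fifth root of unity occurs exactly once.

The operators $D+jz$ raise the degree by at most one. The operators $D^{-1}$ and $(1+D+jz)^{-1}$ lower it by at least one. So $\rho$ has degree at most $-2$, and \eqref{S1} and \eqref{S2} give (2). For $\alpha\ne0$ all these operators preserve regularity, which gives (4).

For $\alpha=0$, both $\lambda$ and $zr\partial_r$ raise the order by at least one. Hence so does $D$, while $D^{-1}$ lowers it by at most one. The operator $(1+D+jz)^{-1}$ does not lower the order, and it differs from the identity by $-(D+jz)(1+D+jz)^{-1}$, which raises it. So $\rho$ has order at least $-2$, and \eqref{S1} and \eqref{S2} give (3).
\end{proof}

\section{Proof of key propositions}\label{sec:key}

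\subsection{Proof of Proposition \ref{keyA}}

We estimate all terms of \eqref{g2} other than $F^\sQ$.

\subsubsection{Edges}
Substitute $\one_k=\tilde\one_k-r^kP^{k-1}$ in \eqref{diag}. Give $P^m$ order $m$ and $\tilde\one_k$ order $k$. The terms of order three combine to
\[
(-5^{-4}+5r^5)\sum_{i+j=3}P^i\otimes P^j=-5^{-4}\delta\sum_{i+j=3}P^i\otimes P^j .
\]
Since $\delta$ vanishes at $r=1/5$, the tensor $\eta^{-1}$ has order at least four. By Lemmas~\ref{RQ} and \ref{Rpt}, $V_{\sQ0}$ has order at least $4-2-2=0$, and $V_{00}$ has order at least $4-4-2=-2$. The same lemmas, applied directly to \eqref{diag}, show that $V_{\sQ\alpha}$ has degree at most $2$ and that $V_{\alpha\beta}$ has degree at most $0$.

\subsubsection{Point vertices}
The series $\rho_\alpha(z)/\rho_\alpha(0)$ has degree at most $0$. So the vertex \eqref{ptvertex} raises the degree by at most $2(2g-2+n)$.

For $\alpha=0$ this series also has order at least $0$. In a nonzero term of \eqref{ptvertex}, the powers of $z$ taken from the copies of it add up to $3g-3+n-\sum k_i$. So the vertex raises the order by at least
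\[
2(2g-2+n)-2(3g-3+n)=2-2g .
\]
We add these bounds over the vertices and edges of a genus two graph. It follows that $F^\alpha$ has degree at most $4$ and that $F^0$ has order at least $-2$. Likewise, $a_\alpha$ and $c_\alpha$ raise the degree by at most $2$, while $a_0$ and $c_0$ raise the order by at least $0$ and $2$.

\subsubsection{Quintic vertices}
By Lemma~\ref{level}, $a_\sQ(z^je_i)=0$ for $i+j>1$. For $i+j\le1$, equation \eqref{low} gives
\[
a_\sQ(z^je_i)=\langle P^i(-\bar\psi)^j\rangle^W_{1,1}-\sum_\alpha a_\alpha(z^jR_\alpha^*P^i).
\]
The term $\alpha=0$ has order at least $i+2j-2$. This number is not positive, and the other terms are regular, so the sum satisfies the same bound. By Lemmas~\ref{poly} and \ref{Rpt}, every term has degree at most one. The sum is a series in $r^5$, so its degree is at most zero.

In particular, $a_\sQ(e_1)$ is a rational function of $q$ whose only pole is at $\delta=0$, and this pole is at most simple. This is the second assertion of the proposition.

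In the same way, $c_\sQ(e_i,e_j,e_k)$ vanishes unless $n=i+j+k\le3$. For $n\le3$ the correlator $\langle P^i,P^j,P^k\rangle^W_{0,3}$ vanishes by Lemma~\ref{poly}. So \eqref{low} shows that $c_\sQ(e_i,e_j,e_k)$ has order at least $n-4$ and degree at most $n-4<0$. Being a series in $r^5$, it has degree at most $-5$.

\subsubsection{Conclusion}
We collect the bounds. For a multilinear form, the table shows the change of order or degree.
\[
\begin{array}{l|cccccc}
&a_\sQ&c_\sQ&a_\alpha&c_\alpha&V_{\sQ\alpha}&V_{\alpha\beta}\\ \hline
\text{order at least (for }\alpha=\beta=0)&-2&-4&0&2&0&-2\\
\text{degree at most}&0&-5&2&2&2&0
\end{array}
\]
Thus $M_{\sQ\alpha}$ and $M_{\alpha\beta}$ have degree at most $4$, and $M_{\sQ0}$ has order at least $-2$. The left side of \eqref{g2} is a polynomial of degree at most $3$. Hence $F^\sQ$ lies in $\cA$ and has degree at most $4$.

For $\alpha,\beta\ne0$, the terms $F^\beta$ and $M_{\alpha\beta}$ are regular. To bound the order of $F^\sQ$, it remains to treat $M_{\sQ\beta}+M_{0\beta}$ for $\beta\ne0$. Since $R^*(z)R(-z)=1$, we have for every type $v$
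\[
V_{v\beta}(z,w)=R_v^*(z)U_\beta(z,w),\qquad U_\beta(z,w)=\frac{R(w)\bar e_\beta-R(-z)\bar e_\beta}{z+w}.
\]
By Lemma~\ref{Rpt}(4), the coordinates of $U_\beta$ in a basis of $\cH$ are regular. In $\sum_vM_{v\beta}$, equation \eqref{low} turns the sum over $v$ into correlators of $W$ with insertions $U_\beta$. So $\sum_vM_{v\beta}$ is regular by Lemma~\ref{poly}. Its terms with $v\ne\sQ,0$ are regular, and therefore so is $M_{\sQ\beta}+M_{0\beta}$.

We conclude that $F^\sQ$ has order at least $-2$. It is a power series in $q=r^5$ and lies in $\cA$. So it is a rational function of $q$ whose only finite pole is at $\delta=0$, and this pole is at most double. Its degree in $r$ is less than five, so it is bounded at infinity. Hence it is a polynomial of degree at most two in $1/\delta=5\zeta$. \qed

\subsection{Proof of Proposition \ref{keyB}}

By Lemma~\ref{level}, only the level two part of $V_{\sQ\sQ}$ contributes to $F^\sQ$ and to $a_\sQ(e_1)$. We compute this part first.

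Powers of $\varphi$ are taken with respect to $*$. The genus zero mirror theorem \cite{Gi96,LLY} gives the Yukawa coupling
\[
C:=\int_{Q_5}\varphi^3=5L^5/I_0^2 .
\]
Thus $\varphi^2=CH^2/(5I_{1,1})$, and \eqref{gens} gives
\begin{equation}\label{dphi}
\theta\log C=-2x-3\nu,\qquad \theta\varphi=(y-x-\nu)\varphi,\qquad \theta(\varphi^2)=-(x+y+2\nu)\varphi^2 .
\end{equation}
We abbreviate
\[
s=x+y,\qquad \kappa=3\nu\zeta=-\tfrac34\zeta_2 .
\]

\subsubsection{The edge}
Define
\[
d_k=I_0^{-1}\nabla^kI_0,\qquad g_k=I_0^{-1}(\nabla+k\nu z)\cdots(\nabla+\nu z)I_0,
\]
so that $d_0=g_0=\one$. Using $\theta\nu=\nu-5\nu^2$, we find
\begin{equation}\label{gd}
\begin{aligned}
g_1&=d_1+\nu z,\qquad g_2=d_2+3\nu zd_1+(\nu-3\nu^2)z^2,\\
g_3&=d_3+6\nu zd_2+(4\nu-9\nu^2)z^2d_1+(\nu-8\nu^2+21\nu^3)z^3 .
\end{aligned}
\end{equation}
We also have $g_{k+1}=(\varphi*{}+z(\theta+x+k\nu))g_k$. With \eqref{dphi} this gives
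\begin{equation}\label{gphi}
\begin{aligned}
g_1&=\varphi+xz,\qquad g_2=\varphi^2+sz\varphi+(x_2+x^2)z^2,\\
g_3&=\varphi^3+xz\varphi^2+(2x_2+y_2+x^2+sy)z^2\varphi+(x_3+3xx_2+x^3)z^3 .
\end{aligned}
\end{equation}

Let $N(\nu)=\sum_{i+j=3}g_i(z)\otimes g_j(w)$. By \eqref{gd} we may regard it as a polynomial in $\nu$, with the $d_k$ held fixed. At $\nu=0$ the expressions \eqref{gd} reduce to $d_k$. At $\nu=\frac15$ they reduce to $I_0^{-1}\prod_{j=1}^k(\nabla+jz/5)I_0$. Therefore \eqref{diag}, \eqref{S1}, \eqref{S2} and Lemma~\ref{level}(1) show that the level three part of $(R_\sQ^*(z)\otimes R_\sQ^*(w))\eta^{-1}$ is
\[
-\frac{I_0^2}5\Big(N(0)-5^5q\,N(\tfrac15)\Big)=-\frac1C\Big((1-5\nu)N(0)+5\nu N(\tfrac15)\Big).
\]

The last bracket is the linear interpolation of $N(\nu)$ between $0$ and $\frac15$. We compare it with $N(\nu)$ itself.
\begin{itemize}
\item For $i+j\ge2$, the coefficient of $d_i\otimes d_j$ has degree at most one in $\nu$, so it is unchanged.
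\item The coefficient of $d_1\otimes\one$ is quadratic, with leading term $3\nu^2(-3z^2+zw-w^2)$. Interpolation replaces $3\nu^2$ by $3\nu/5=3\nu^2+\kappa$.
\item The coefficient of $\one\otimes\one$ changes by a cubic in $\nu$ which vanishes at $\nu=\frac15$. Such cubics form the space $\fa$.
\end{itemize}
Write the level two part of $V_{\sQ\sQ}$ as $-\cV/C$. Note that $\kappa\nu\in\fa$. Up to a multiple of $\one\otimes\one$ with coefficients in $\fa$, we have shown that
\begin{align*}
(z+w)\cV={}&\sum_{i+j=3}\big(g_i(z)\otimes g_j(w)-\varphi^i\otimes\varphi^j\big)\\
&+\kappa(-3z^2+zw-w^2)\,g_1(z)\otimes\one+\kappa(-3w^2+zw-z^2)\,\one\otimes g_1(w).
\end{align*}

Insert \eqref{gphi}. The coefficients of $\varphi\otimes\varphi$ and $\varphi^2\otimes\one$ show that
\[
\cV=s\,\varphi\otimes\varphi+s'(w\,\varphi\otimes\one+z\,\one\otimes\varphi)+s''zw\,\one\otimes\one+B(z)\otimes\one+\one\otimes B(w),
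\]
where $B(z)=x\varphi^2+bz\varphi+cz^2$, for some series $s',s'',b,c$. The coefficient of $\varphi\otimes\one$ is
\[
(z+w)(bz+s'w)=(2x_2+y_2+x^2+sy-3\kappa)z^2+(sx+\kappa)zw+(x_2+x^2-\kappa)w^2 .
\]
It yields
\begin{equation}\label{prop1}
s'=x_2+x^2-\kappa,\qquad b+s'=sx+\kappa,\qquad y_2=-3x_2-x^2-y^2+5\kappa .
\end{equation}
The last identity is a relation of Yamaguchi--Yau \cite{YY}. The coefficients of $z^3\,\one\otimes\one$ and $z^2w\,\one\otimes\one$ give $c\equiv x_3+3xx_2+x^3-3\kappa x$ and $c+s''\equiv x(x_2+x^2)$. Hence
\begin{equation}\label{prop2}
s''\equiv-x_3-2xx_2+3\kappa x,\qquad c\equiv x(s'+\kappa)-s''.
\end{equation}

\subsubsection{The vertices}
Put $[\cdots]_g=C^{g-1}\dl\cdots\dr^{Q_5}_{g,n}$. By Lemma~\ref{level}(2), $-5L^5F^\sQ$ is the sum over stable graphs of genus two with $\cV$ on the edges and $[\cdots]_g$ on the vertices. The graph without edges contributes $CF_2^{GW}$.

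The other vertices follow from the string, dilaton and divisor equations, with $z=-\psi$. In genus zero,
\[
[\varphi^i,\varphi^j,\varphi^k]_0=\delta_{i+j+k,3},\qquad [z\varphi^i,\varphi^j,\varphi^k,\varphi^l]_0=-\delta_{i+j+k+l,3}.
\]
The only nonzero four-point vertex without $z$ is
\[
[\varphi,\varphi,\varphi,\varphi]_0=\theta\log(C/I_{1,1}^3)=x-3y .
\]
In genus one, put $p_1=[\varphi]_1$ and $p_2=[\varphi,\varphi]_1=(\theta+\nu+x-y)p_1$. Since $\chi/24=-25/3$,
\begin{gather*}
[z]_1=\tfrac{25}3,\qquad [z,z]_1=[\one,z^2]_1=-\tfrac{25}3,\\
[\varphi,z]_1=[\one,z\varphi]_1=-p_1,\qquad [\one,\varphi^2]_1=0 .
\end{gather*}

\subsubsection{Genus one}
Let $\hat a(K)=[K]_1+\frac12[K,\cV]_0$. This vanishes outside level one, and
\[
\hat a(z)=\tfrac{25}3,\qquad h:=\hat a(\varphi)=p_1+\tfrac12s+x .
\]
By Lemma~\ref{level}, $a_\sQ(e_1)=5\hat a(d_1)=5\big(h+\frac{25}3(x-\nu)\big)$. So Proposition~\ref{keyA} shows that $h+\frac{25}3x$ is a polynomial in $\zeta$ of degree at most one. By Section~\ref{sec:lowdeg},
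\[
p_1=I_{1,1}\big(-\tfrac{50}{24}+\tfrac{2875}{12}Q+\cdots\big)=-\tfrac{25}{12}-\tfrac{16375}{12}q+O(q^2).
\]
Thus $h+\frac{25}3x=-\frac{25}{12}-\frac{78125}{12}q+O(q^2)$, and hence
\begin{equation}\label{g1}
h+\tfrac{25}3x=-\tfrac{125}{12}\zeta .
\end{equation}
This is the genus one mirror theorem of \cite{Zi}. Put
\[
k=h-x=-\tfrac{28}3x-\tfrac{125}{12}\zeta .
\]
Then $p_1=k-s/2$. Differentiating, and eliminating $y_2$ by \eqref{prop1}, we get
\begin{equation}\label{p2}
p_2=-\tfrac{25}3x_2-\tfrac{205}{24}\zeta_2+y^2+(x-y)k .
\end{equation}

\subsubsection{Conclusion}
Six stable graphs of genus two have edges. The three with a separating edge together contribute
\[
\tfrac12(\hat a\otimes\hat a)(\cV)=\tfrac12sh^2+\tfrac{25}3s'h+\tfrac{625}{18}s''.
\]
The genus one vertex with a loop contributes
\[
\tfrac12[\cV]_1=\tfrac12sp_2-(s'+b)p_1-\tfrac{25}6s''-\tfrac{25}3c .
\]
The genus zero vertex with two loops contributes
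\[
\tfrac18[\cV,\cV]_0=\tfrac18s^2(x-3y)-\tfrac12(s'+b)(s+2x).
\]
The two vertices joined by three edges contribute $\frac1{12}(s^3+6sx^2)$.

Let $\Gamma$ be the sum of these four expressions. The terms containing $s'+b$ add up to $-(sx+\kappa)h$. After we eliminate $c$ by \eqref{prop2}, the terms containing $\kappa$ explicitly add up to $-\kappa(h+\frac{25}3x)$. This lies in $\fa$ by \eqref{g1}. We are left with
\[
\Gamma\equiv\tfrac12sk^2+\tfrac{25}3s'k+\tfrac{350}9s''+\tfrac12sp_2+\tfrac18s^2(x-3y)+\tfrac1{12}s^3 .
\]
Substitute $k$, \eqref{prop1}, \eqref{prop2} and \eqref{p2}, and drop the multiple of $\zeta\zeta_2\in\fa$. The result is
\begin{align*}
\Gamma\equiv{}&-\tfrac{350}9x_3-\big(\tfrac{2875}{18}x+\tfrac{25}6y+\tfrac{3125}{36}\zeta\big)x_2
-\tfrac{2785}{72}x^3+\tfrac{3145}{72}x^2y+\tfrac{115}{24}xy^2+\tfrac5{24}y^3\\
&+\tfrac{125}{24}\zeta(x^2+y^2)+\tfrac{875}9\zeta xy+\tfrac{15625}{288}\zeta^2(x+y)-\tfrac{7205}{48}\zeta_2x-\tfrac{205}{48}\zeta_2y .
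\end{align*}
Term by term, this is $-5G$ without its last three terms, which lie in $\fa$. Therefore
\[
-5L^5F^\sQ=CF_2^{GW}+\Gamma\equiv5L^5I_0^{-2}F_2^{GW}-5G,
\]
and the proposition is proved. \qed

\end{document}
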